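\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Inter-strand distance distribution of fully self-avoiding DNA at and below melting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance $r$ between complementary bases is analyzed in the lattice model of DNA that retains all excluded volume interactions. In sufficiently high dimension $d$ it is proved that melting is first order, and that the loop size and distance distributions at the transition have exponents $c=d/2$ and $\kappa=d-3$. In these dimensions the relation $\kappa=1+(c-2)/\nu$ is thus established without the Poland-Scheraga approximation. Below the transition, the distribution for an isolated self-avoiding loop is determined rigorously, along a lattice axis and up to constant factors, in every $d\ge2$. In $d=3$ it decays as $e^{-r/\xi_r}/\ln^2r$, which corrects the published form. For a loop embedded in a long chain, a case which had been left open, standard scaling properties of a self-avoiding coil are shown to imply an additional factor $r^{(\gamma-1)/2\nu}$.
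\end{abstract}

\maketitle

\section{Introduction}

When DNA is heated, the double helix first develops denaturated loops and then comes apart. Bulk measurements follow this process through the fraction of bound pairs \cite{wartell}. Fluorescent probes on opposite strands respond instead to the separation of two given bases \cite{altan}, and they call for a theory of its distribution.

In Poland-Scheraga (PS) models \cite{ps} the loops are independent, and the order of the transition is set by the exponent $c$ in the loop entropy. Kafri, Mukamel and Peliti \cite{kmp} used the theory of polymer networks \cite{dup} to estimate the repulsion between a loop and the rest of the molecule. They found $c>2$, that is, first order melting. Simulations of the fully self-avoiding lattice model of Causo, Coluzzi and Grassberger support this conclusion \cite{ccg,cos}.

Analytical treatments of that model have remained approximate. Richard and Guttmann \cite{rg} restored the independence of the loops by making the chain directed. A recent one-loop renormalization calculation finds two stable fixed points, only one of which gives a first order transition \cite{dengler}. Rigorous results on high-dimensional networks \cite{hofstad} concern a fixed topology, whereas DNA has an extensive number of loops. To our knowledge, neither the order of the transition nor its exponents have been proved for the full model in any $d\ge2$.

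The inter-strand distance was studied by Baiesi {\it et al.} \cite{baiesi}. Their scaling argument predicts a decay $r^{-\kappa}$ at the melting temperature $T_M$, and $r^{-\eta}e^{-r/\xi_r}$ below it. They obtained $\eta\approx0.18$ for an isolated loop in $d=3$, and left the embedded loop as an open problem. The corresponding exponent of a self-avoiding loop was also listed as unknown in later work on stretched DNA \cite{hanke}.

In this Paper we prove the prediction for $\kappa$, and the first order character of the transition, for the full model in high dimensions. We then find rigorously the tail below $T_M$ for an isolated loop in all dimensions. In $d=2$ and $d=3$ it differs from that of Ref.~\cite{baiesi}. Finally we derive the tail for an embedded loop. This last step is rigorous in high dimensions, while in low dimensions it rests on scaling assumptions which are stated explicitly.

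Section II presents these results. Section III compares them with published simulations, and Section IV is a summary. The proofs are given in four appendices.

\section{Analytical approach}

We first recall the predictions of Ref.~\cite{baiesi}. There the separation of complementary bases in a loop of $l$ pairs is taken to be distributed as $l^{-d\nu}f(r/l^\nu)$, with Fisher's form \cite{fisher} $f(x)\sim x^\mu\exp(-Ax^{1/(1-\nu)})$ at large $x$. Averaging over loop sizes gives the exponents of the radial distribution $P_{\rm dist}(r)$,
\begin{align}
\kappa&=1+(c-2)/\nu, \label{kappa}\\
\eta&=c-1/2-(1-\nu)(\mu+d). \label{eta}
\end{align}
The value of $\mu$ proposed there for an isolated loop amounts to $\eta=\gamma-1$. Here $\nu$ and $\gamma$ are the size and entropy exponents of a self-avoiding walk (SAW).

We work with the model of Ref.~\cite{ccg} on $\mathbb Z^d$. A molecule consists of two $N$-step SAWs with a common origin, which may share a site only at equal index. Each such contact after the origin has weight $w=e^{1/T}$, and each step of either strand has fugacity $z$. The last pair is kept bound. Let $\chi(z,w)$ be the total weight of molecules with $N\ge0$, and $z_c(w)$ its radius of convergence in $z$. The free energy per pair is $2T\ln z_c$.

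Rings and SAWs have the same critical fugacity $z_*$ \cite{ms}, so $z_c\le z_*$. The bound phase is the region $z_c<z_*$. Releasing the last pair multiplies $\chi$ by a factor which is finite for $z<z_*$, and so does not change $z_c$.

Long chains are obtained as $z\uparrow z_c$, and our bounds apply to both the upper and the lower limit. We write $X\asymp Y$ when $X/Y$ stays between two positive constants. These may depend on $d$ and, for tails below $T_M$, on $T$.

Molecules with a marked contact have total weight $Z_0=(1+w\partial_w)\chi$. Those with any marked pair have weight $Z_{\rm tot}=(1+\frac12z\partial_z)\chi$. Let $P(\vec r)$ be the probability that the marked pair has separation $\vec r$. Then $P(0)=Z_0/Z_{\rm tot}$ is the bound fraction.

An open pair divides its loop into two arcs from $0$ to $\vec r$, and the forks $u,v$ of the loop are the contour midpoints of these arcs. Conversely, when $\vec r$ lies on the even sublattice, any two arcs have even lengths and define a loop with strands of equal length. Hence, exactly,
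\begin{equation}
\frac{P(\vec r)}{P(0)}=w\sum_{\cal L}z^{|{\cal L}|}\,\frac{Z({\cal L})}{Z_0}. \label{exact}
\end{equation}
The sum runs over ordered pairs of SAWs from $0$ to $\vec r$ which share only their end points. Their total length is $|{\cal L}|$, and there is no constraint on the individual lengths. The factor $Z({\cal L})$ is the weight of the two arms. These are molecules rooted at $u$ and $v$ which avoid the loop and each other.

Consider first the transition. In Appendix A we control $Z({\cal L})$ by a lace expansion whose elementary steps are entire loops. For all sufficiently large $d$ we prove that there is a $w_M>1$ such that $z_c=z_*$ for $w\le w_M$, while for $w>w_M$
\begin{equation}
[1-O(1/d)]\ln\frac{w}{w_M}\le2\ln\frac{z_*}{z_c}\le\ln\frac{w}{w_M}. \label{first}
\end{equation}
The transition is therefore first order, and the bound fraction jumps by $1-O(1/d)$.

Let $P_{\rm loop}(l)$ be the number of loops per base pair with $l$ steps in each strand. In Appendix B we prove that, at $T_M$ and in the same dimensions,
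\begin{equation}
\sum_{l'\ge l}P_{\rm loop}(l')\asymp l^{1-d/2},\quad
\sum_{|\vec r|\ge R}P(\vec r)\asymp R^{4-d}. \label{critical}
\end{equation}
Thus $c=d/2$ and $\kappa=d-3$, in the sense of cumulative distributions. Since $\nu=1/2$ \cite{hs}, this is Eq.~(\ref{kappa}), obtained with every excluded volume interaction present and with no scaling hypothesis.

Next we turn to $T<T_M$, in any dimension. We take $\vec r$ along a lattice axis, with $r$ even, and set $P_{\rm dist}(r)=r^{d-1}P(\vec r)$. This is proportional to the radial distribution in the isotropic scaling region considered in Ref.~\cite{baiesi}.

If each loop avoids only itself, then $Z({\cal L})=Z_0$. The sum in Eq.~(\ref{exact}) reduces to $G_2(r)=\sum_{\cal L}z^{|{\cal L}|}$. In Appendix C we prove that, for every $d\ge2$ and $0<z<z_*$,
\begin{equation}
G_2(r)\asymp q(r)^2\,r^{1-d}e^{-2m(z)r}, \label{ring}
\end{equation}
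where $m(z)$ is the inverse correlation length of a SAW and
\begin{equation}
q(r)=\begin{cases}r^{-1/2},&d=2,\\ 1/\ln r,&d=3,\\ 1,&d\ge4.\end{cases}
\end{equation}
The reason for this form is that the arcs are taut. Their transverse separation is a random walk in $d-1$ dimensions, which must escape from the origin at both ends. Each escape has probability of order $q(r)$.

This mechanism is known from the energy correlations of the Ising model \cite{bf}, for which the same prefactors were proved by Ott and Velenik \cite{ov}. A related logarithm was found by a ladder summation for DNA under tension \cite{rudnick}.

For an isolated loop we thus have $\eta=1$ in $d=2$, and $\eta=0$ with a factor $1/\ln^2r$ in $d=3$. The value $\eta=\gamma-1$ is incorrect. It came from a product of two Ornstein-Zernike propagators whose amplitude was fixed by the number of open chains. That form omits the closure of the loop and the mutual avoidance of the stretched arcs.

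To embed the loop in a chain we need its shape near the forks. In Appendix D we prove two facts for $d\ge3$, with loops weighted by $z^{|{\cal L}|}$. First,
\begin{equation}
\langle|u-v|\rangle\le C\sqrt r. \label{forks}
\end{equation}
Second, fix any $a>1$ and $\delta>0$. With probability bounded away from zero as $r\to\infty$,
\begin{equation}
|u-v|\ge\sqrt r/C,\qquad {\sum_{y\in{\cal L}}}'|y-u|^{-a}\le\delta, \label{thin}
\end{equation}
and the same bound holds around $v$. The prime omits the sites on the line through the fork parallel to $\vec r$.

Let $Z(u,v)$ be the weight of two disjoint arms rooted at $u$ and $v$, with no loop present. We use three properties of the arms.

(H1) $Z(u,v)\asymp|u-v|^gZ_0$, with $0\le g\le1$.

(H2) Either arm visits a given site at distance $\rho$ from its root with probability at most $C\rho^{-a}$, with $a>1$.

(H3) Forbidding each arm to return to the lattice line through its root changes $Z(u,v)$ by a bounded factor.

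Upper bounds are meant uniformly in $z<z_c$, and lower bounds as $z\uparrow z_c$. For large $d$ all three properties are proved in Appendix A, with $g=0$.

In $d=3$ they are assumptions. They express the usual picture \cite{kmp,baiesi} that a long bound molecule is a self-avoiding coil, and none of them refers to a stretched loop. Property (H1) is the contact law for two chain ends \cite{descl,dup}, with $g=(\gamma-1)/\nu$. Property (H2) describes the monomer density of a coil, with $a=3-1/\nu\simeq1.30$. Property (H3) is the irrelevance of a line defect when $a>1$, which has been tested numerically for SAWs \cite{ccp}.

The tail now follows with no further approximation. Since $Z({\cal L})\le Z(u,v)$, property (H1), Eq.~(\ref{forks}) and Jensen's inequality bound the sum in Eq.~(\ref{exact}) by $Cr^{g/2}G_2(r)$.

For the opposite bound keep only the loops obeying (\ref{thin}). By (H3), a fraction at least $\epsilon>0$ of $Z(u,v)$ comes from arms which avoid their lines. By (H2), the fraction in which an arm meets the loop away from its line is at most $2C\delta$. Choosing $\delta=\epsilon/4C$ gives $Z({\cal L})\ge\epsilon Z(u,v)/2$. Therefore
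\begin{equation}
\frac{P_{\rm dist}(r)}{P(0)}\asymp r^{g/2}q(r)^2e^{-r/\xi_r},\quad \xi_r^{-1}=2m(z_c). \label{embedded}
\end{equation}

For large $d$ this proves $\eta=0$ in the full model. With Eq.~(\ref{first}) and $m(z)\asymp(z_*-z)^{1/2}$ \cite{hs}, it also proves $\xi_r\asymp(T_M-T)^{-1/2}$ near $T_M$. In $d=3$ it gives
\begin{equation}
P_{\rm dist}(r)\sim\frac{e^{-r/\xi_r}}{r^{\eta}\ln^2r},\qquad \eta=-\frac{\gamma-1}{2\nu}. \label{three}
\end{equation}
With $\gamma=1.156953$ and $\nu=0.587597$ \cite{clisby} one has $\eta\simeq-0.134$. The sign is negative because stretching the loop moves the roots of the arms a distance $\sqrt r$ apart, which relieves their mutual repulsion.

In $d=2$ a line is a relevant obstacle, and we have only a scaling argument. Up to the scale $r$ the loop acts as a flat wall, with one arm grafted to each side. Each arm contributes $r^{-5/8}$, where $5/8$ is the surface dimension of a chain end \cite{cardy}. Over the same range of scales $Z_0$ contains the factor $r^{-2/3}$ of a two-leg bulk vertex \cite{dup}. Larger scales contribute equally to both. Hence $Z({\cal L})/Z_0\sim r^{-7/12}$ and $\eta=19/12$.

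The exponent $\mu$ asked for in Ref.~\cite{baiesi} is obtained by inverting Eq.~(\ref{eta}). In $d=3$ the form assumed for $f(x)$ must be multiplied by $1/\ln^2x$, and
\begin{equation}
\mu=\frac{c-1/2+(\gamma-1)/2\nu}{1-\nu}-3\simeq1.32. \label{mu}
\end{equation}
Here $c=3\nu-2\sigma_3\simeq2.149$ \cite{kmp}, with the vertex exponent $\sigma_3\simeq-0.1931$ \cite{stars}. For an isolated loop $c=3\nu$ and $\eta=0$ give $\mu\simeq0.06$, in place of $-0.37$. For an embedded loop in $d=2$, $c=77/32$ gives $\mu=-17/24$.

As a check, consider directed polymer models, in which only bases of equal index interact. The arcs may then cross and the arms are independent. Setting $q=1$ and $g=0$ gives $\eta=0$, which is the known value \cite{baiesi}.

\section{Comparison with simulations}

In Ref.~\cite{baiesi} the data for $d=3$ and $T<T_M$ were fitted to $r^{-\eta}e^{-r/\xi_r}$, with the amplitude, $\xi_r$ and $\eta$ free. The outcome, $0.5\lesssim\eta\lesssim1.2$, lay well above the value predicted there.

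Such a fit measures the curvature of $\ln P_{\rm dist}$. Writing the logarithm in Eq.~(\ref{three}) as $\ln(r/r_0)$, we find
\begin{align}
\eta_{\rm eff}&\equiv r^2\partial_r^2\ln P_{\rm dist}\nonumber\\
&=-0.134+\frac{2}{\ln(r/r_0)}+\frac{2}{\ln^2(r/r_0)}.
\end{align}
This decreases from $1.2$ to $0.5$ as $r/r_0$ grows from about $9$ to about $50$. The logarithm can therefore produce a large and drifting apparent exponent. Since $r_0$ and the effect of lattice anisotropy are not known, this shows consistency only.

A sharper test would be to divide the distribution of the full model by that of an isolated ring at fugacity $z_c$. The exponential and the logarithm then cancel, and the ratio should grow as $r^{0.134}$.

\section{Summary}

For the fully self-avoiding model in sufficiently high dimension we proved that melting is first order, that $c$ and $\kappa$ obey Eq.~(\ref{kappa}), and that $\eta=0$ below $T_M$. For isolated self-avoiding loops we proved Eq.~(\ref{ring}) in every $d\ge2$, which corrects the earlier value of $\eta$. For an embedded loop in $d=3$ we derived Eq.~(\ref{three}) from three standard properties of a coil, and from it the exponent $\mu$.

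Those three properties, and Eq.~(\ref{kappa}) itself, remain unproved in $d=3$. We have not estimated the lowest dimension in which the lace expansion converges.

\appendix

\section{Lace expansion for a chain of loops}

In Appendices A and B the dimension is large and $\varepsilon=d^{-1/2}$. Constants $C$ are independent of $d$, while $C_d$ may depend on it. A star denotes convolution, a hat the Fourier transform, and $\int$ the average over the Brillouin zone. Let $D(y)=1/2d$ for $|y|=1$, and zero otherwise. Let $G_z(y)$ be the weight of SAWs from $0$ to $y$, and $G=G_{z_*}$.

We use the known bounds \cite{hs,slade} $1\le2dz_*\le C$ and
\begin{equation}
|\hat G_z(k)|\le C/[1-z/z_*+1-\hat D(k)]. \label{ir}
\end{equation}
We also use $1-\hat D\ge2k^2/\pi^2d$, and $\int\hat D^{2i}(1-\hat D)^{-j}=O(d^{-i})$ for fixed $i,j$.

{\it Units.} The contacts cut a molecule into units, which are bound steps or loops. The bound steps have total weight $\lambda=2dwz^2$. Let $\Omega(l)$ be the number of loops rooted at the origin with $l\ge2$ steps per strand. View a loop as a closed walk, remove its first four steps, and cut the remainder in all ways into $j+1$ walks. This gives
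\begin{equation}
\sum_l\binom{2l-4+j}{j}\Omega(l)z^{2l}\le C\int\hat D^4|\hat G_z|^{j+1}. \label{cut}
\end{equation}
For $z\le z_*$ a loop has weight $W=wz^{2l}\le2d\lambda z_*^{2l}$. Taking $j=4$ we obtain
\begin{equation}
\sum_{\rm loops}l^4W\le C\lambda/d. \label{moments}
\end{equation}

Say that a unit covers all of its sites except the initial one. Let $K(y)$ be the weight of sequences of units from $0$ to $y$ in which no site is covered twice. Molecules are those sequences which do not cover the origin.

Fix $z\le z_*$. The coefficients of $\hat K(0)$ in powers of $w$ are submultiplicative. Hence $\hat K(0)$ diverges as $w$ approaches its radius of convergence $\bar w(z)$. We claim that for all $w<\bar w(z)$
\begin{equation}
\lambda\le2,\quad(1-\hat D)|\hat K|\le3,\quad|y|^2K(y)\le10. \label{boot}
\end{equation}

These bounds hold at $w=0$. For $n$ units, $|y|^2$ is at most $n$ times the sum of their squared displacements. Thus $\sum_y(1+|y|^2)K(y)$ converges for $w<\bar w$, and the suprema of the three left sides are continuous in $w$. Following Ref.~\cite{slade}, it suffices to show that (\ref{boot}) implies strictly better bounds.

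{\it Expansion.} We use the lace expansion \cite{bs} in the version designed for extended objects \cite{trees}. Write the constraint as $\prod_{s<t}(1+U_{st})$, where $U_{st}=-1$ if units $s$ and $t$ cover a common site, and $U_{st}=0$ otherwise. Expand into graphs, and call a graph connected when the closed intervals $[s,t]$ of its edges cover its range. Separating the component of the first unit and resumming gives
\begin{equation}
\hat K=1+(\hat J+\hat\Pi)\hat K,\qquad|\Pi|\le\sum_{M\ge1}\Pi_M.
\end{equation}
Here $J(y)$ is the weight of a single unit. The term $\Pi_M$ is a sum over sequences with marked indices
\[
s_1<s_2\le t_1<s_3\le t_2<\dots<s_M\le t_{M-1}<t_M,
\]
where $s_1$ is the first unit and $t_M$ the last. Units $s_i$ and $t_i$ cover a common site. Each stretch strictly between consecutive marked units obeys the constraint defining $K$.

Let $y_1,\dots,y_{2M-1}$ be the displacements between the end points of consecutive marked units. We call these lines. The $M$ odd lines are never empty. Fix which even lines are empty and which marked units are loops. Fix also the shapes of these loops and the sites on them where the overlaps occur. There are at most $(2l)^2$ choices of sites per loop.

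The overlaps then impose $y_{2i-2}+y_{2i-1}+y_{2i}=a_i$, with given vectors $a_i$ and $y_0=y_{2M}=0$. For nonnegative line weights $f_j$ and any $j_0$, the constrained sum obeys
\begin{equation}
\sum\prod_jf_j(y_j)\le\|f_{j_0}\|_\infty\prod_{j\ne j_0}\|f_j\|_2. \label{diagram}
\end{equation}
To see this, eliminate the odd variables. Then sum the even ones by the Cauchy-Schwarz inequality, working from both ends towards $j_0$.

An empty line has norm one. A line ending in a bound step has weight $\lambda D*K$, whose $2$-norm is $O(\varepsilon)$ by (\ref{boot}). A line ending in a loop is $W$ times a translate of $K$. By (\ref{moments}), its $2$-norm summed over all choices is $O(\varepsilon^2)$. In either case the supremum of $|y|^2f_j(y)$, summed over the choices, is at most $C$. The first unit contributes at most $C$, even with its squared displacement included.

Hence $\sum_y\Pi_M\le(C\varepsilon)^M$. Distributing $|y|^2$ over the lines and the first unit gives
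\[
\sum_y|y|^2\Pi_M\le CM^2(C\varepsilon)^{M-1}.
\]
For $M=1$ the two marked units overlap, so $|y|$ is bounded by the sum of their lengths, and this sum is $O(\varepsilon)$ as well.

It follows that $\Phi\equiv1/\hat K=1-\lambda\hat D-\hat E$, where $E$ has the lattice symmetries and $\sum_y(1+|y|^2)|E|=O(\varepsilon)$. From $\Phi(0)>0$ we get $\lambda\le1+O(\varepsilon)$. By symmetry $|\hat E(0)-\hat E(k)|\le C\varepsilon k^2/d$. Since $1-\hat D\le2$,
\begin{align}
\Phi(k)&\ge\Phi(0)+[\lambda-O(\varepsilon)](1-\hat D)\nonumber\\
&\ge[\tfrac12-O(\varepsilon)](1-\hat D).
\end{align}
Moreover $|\partial_j^2\Phi|\le2/d$, so $|\partial_j\Phi|\le2|k_j|/d$. Using $\int(1-\hat D)^{-2}=1+O(\varepsilon)$ we find
\begin{equation}
|y|^2K\le\int\Big(\frac{|\nabla^2\Phi|}{\Phi^2}+\frac{2|\nabla\Phi|^2}{\Phi^3}\Big)\le8+O(\varepsilon).
\end{equation}
All three bounds are improved, which proves (\ref{boot}).

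{\it Arms.} Let $V(y)$ be the weight of the units from the origin which cover $y$, and let $Q=K*V$. Equations (\ref{moments}) and (\ref{boot}) give
\begin{equation}
\|Q\|_2\le C\varepsilon,\qquad|y|^2Q(y)\le C. \label{Q}
\end{equation}
Cutting a sequence after the unit which covers the origin shows that $\chi\ge[1-Q(0)]\hat K(0)$. Thus $\chi$ also diverges exactly at $\bar w(z)$.

In the same way, the molecules rooted at $u$ which visit $y\ne u$ have weight at most $Q(y-u)\chi$. Two independent arms therefore cover a common site with weight at most $\|Q\|_2^2\chi^2$. Hence $Z_0=[1-O(1/d)]\chi^2$ and $Z(u,v)=[1-O(\varepsilon)]\chi^2$, while
\begin{equation}
1\ge\frac{Z({\cal L})}{\chi^2}\ge1-\frac Cd-\sum_{y\in{\cal L}}[Q(y-u)+Q(y-v)]. \label{arms}
\end{equation}
This proves (H1) with $g=0$ and (H2) with $a=2$. By (\ref{Q}) the sum of $Q$ along a lattice axis is $O(\varepsilon^{1/2})$, which proves (H3).

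{\it Order of the transition.} Equations (\ref{moments}) and (\ref{arms}) give $Z_{\rm tot}=[1+O(1/d)]\chi^2$. Thus $P(0)\ge\theta\equiv1-C/d$ wherever $\chi$ converges. Set $w_M=\bar w(z_*)$. At this point $\Phi(0)$ vanishes, so $\lambda=1+O(\varepsilon)$ and $w_M>1$.

The bound on $P(0)$ says that $wz^2\chi$ does not decrease with $t$ along the curves $(z_*e^{-\theta t/2},we^t)$. The region of convergence is convex in $(\ln z,\ln w)$, by H\"older's inequality. If it contained $(z_*e^{-\theta t/2},w_Me^t)$ for some $t>0$, then $\chi(z_*,w)$ would stay bounded as $w\uparrow w_M$, which is false. This is the lower bound in Eq.~(\ref{first}). The upper bound holds because a molecule has at most $N$ weighted contacts.

\section{The exponents $c$ and $\kappa$ in high dimensions}

Set $w=w_M$ and let $z\uparrow z_*$. By monotonicity, $Q$ in Eq.~(\ref{arms}) may be replaced by its limit at $(z_*,w_M)$, which obeys (\ref{Q}). We use Hara's theorem \cite{hara} that $|y|^{d-2}G(y)$ has a positive finite limit as $|y|\to\infty$. The same then holds for $|y|^{d-4}(G*G)(y)$. Since $G(y)\le2dz_*(D*G)(y)$ for $y\ne0$, we also have $b\equiv\sum_{y\ne0}G(y)^2=O(1/d)$.

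{\it Upper bounds.} Equations (\ref{exact}) and (\ref{arms}) give $P(\vec r)\le C_dG(\vec r)^2$, which sums to $C_dR^{4-d}$ over $|\vec r|\ge R$. Likewise $P_{\rm loop}(l)\le C_d\Omega(l)z_*^{2l}$. Take $j=d$ and $z=z_*(1-1/L)$ in Eq.~(\ref{cut}). By (\ref{ir}) the right side is at most $C_dL^{1+d/2}$. Hence
\[
\sum_{L\le l<2L}\Omega(l)z_*^{2l}\le C_dL^{1-d/2},
\]
and a sum over dyadic intervals completes the upper bounds.

{\it Lower bounds.} The forks are midpoints of arcs, which are hard to locate in a generating function. We avoid this difficulty by finding rings on which most sites can serve as forks.

Take an even site $\vec r$ with $R\le|\vec r|\le2R$. Draw two independent SAWs from $0$ to $\vec r$, with probabilities proportional to their critical weights. Let $n$ be their total length, and let $I$ indicate that they form a self-avoiding ring. Each walk visits $y$ with probability at most
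\[
\phi(y)=\frac{G(y)G(\vec r-y)}{G(\vec r)}\le C_d[G(y)+G(\vec r-y)].
\]
Put $\Lambda=\sum_y\phi(y)\asymp R^2$. Below, $o(1)$ refers to $R\to\infty$.

A ring with a marked site on its first arc consists of three walks. Without mutual avoidance these have weight $G(\vec r)^2\Lambda$. Intersections between the two parts of the first arc remove at most a fraction $b$. Intersections of either part with the second arc remove at most
\[
\sum_{y\ne0}G(y)^2G(\vec r-y)(G*G)(\vec r-y).
\]
This equals $[b+o(1)]G(\vec r)^2\Lambda$, by dominated convergence for $|y|\le R/2$ and because the remaining terms sum to $O(R^{4-2d})$. Thus
\begin{equation}
\langle nI\rangle\ge2[1-3b-o(1)]\Lambda. \label{length}
\end{equation}
Also $\langle n^2\rangle\le8(G*G*G)(\vec r)/G(\vec r)\le C_dR^4$.

For an even function $H\ge0$, let $B_H$ be the sum of $H(y-y')$ over all ordered pairs of visited sites. Separating pairs on the same arc from pairs on different arcs gives
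\begin{equation}
\langle B_H\rangle\le4\frac{[G*G*(GH)](\vec r)}{G(\vec r)}+2\sum_y\phi\,(H*\phi). \label{pairs}
\end{equation}

Take first $H=Q$. Arguments of $GQ$ within $R/2$ of the origin contribute $[4\|GQ\|_1+o(1)]\Lambda$ to the first term. The others contribute at most $C_d\|Q\|_2\|G*G\|_2$. By Young's inequality the second term is at most $2\|Q\|_2\|\phi\|_{4/3}^2$. The last two quantities are bounded in $R$ for $d>8$. Since $\|GQ\|_1\le\|G\|_2\|Q\|_2$, we have $\langle B_Q\rangle\le C\varepsilon\Lambda$ for large $R$.

Next let $H$ be the indicator of $|y|\le\delta R$, and denote the resulting count of close pairs by $B'$. Equation (\ref{pairs}) gives $\langle B'\rangle\le C_d\delta^2R^4$.

Call a ring good if
\[
B_Q\le\frac n{100},\quad B'\le\delta R^2n,\quad100\delta R^2\le n\le\frac{R^2}\delta.
\]
The other rings contribute to $\langle nI\rangle$ at most
\[
100\langle B_Q\rangle+\frac{\langle B'\rangle}{\delta R^2}+100\delta R^2+\frac{\delta\langle n^2\rangle}{R^2}.
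\]
This is less than $\Lambda/2$ if $d$ is large and $\delta$ is then chosen small. By (\ref{length}), a good ring occurs with probability at least $\delta\Lambda/R^2$.

Now multiply by $G(\vec r)^2$ and sum over $\vec r$. An oriented ring, taken up to translation, is counted at most $n^2$ times. Hence
\begin{equation}
\sum_{\rm good}n^2z_*^n\ge R^{4-d}/C_d. \label{good}
\end{equation}

On a good ring at most $n/25$ sites $u$ have $\sum_{y\in{\cal L}}Q(y-u)>1/4$. For at least $23n/25$ choices of $u$, neither $u$ nor the opposite site $v$ is among them. For these choices Eq.~(\ref{arms}) gives $Z({\cal L})\ge\chi^2/3$.

Each choice supplies $n/2-1$ open pairs, and different choices supply different ordered pairs of sites. At most $B'\le n^2/100$ pairs in all lie within distance $\delta R$. At least $n^2/4$ pairs therefore remain. By (\ref{good}), distances above $\delta R$ have probability at least $R^{4-d}/C_d$.

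Counting loops instead of pairs, and using $n\le R^2/\delta$, shows that loops with $l\ge50\delta R^2$ have density at least $R^{2-d}/C_d$. This completes the proof of Eq.~(\ref{critical}).

\section{The weight of a stretched loop}

From here on $d\ge2$ and $0<z<z_*$ are fixed, and constants may depend on both. Call the coordinate along $\vec r$ the height. Give a path of length $\ell$ and height gain $h$ the weight $z^\ell e^{mh}$. A cut of a walk is a plane of half-integer height which it crosses exactly once. The cuts divide a walk into noninteracting pieces and two end portions.

We use three results of Ornstein-Zernike theory \cite{ms,iv}.

(i) The pieces have total weight one. Successive pieces may thus be treated as independent random objects.

(ii) For pieces, end portions and walks with no cut, the weight of lengths above $\ell$ decays exponentially in $\ell$.

(iii) Let $U(h,y)$ be the weight of sequences of pieces with height $h$ and transverse displacement $y$. For some $A_1,A_2>0$, uniformly in $y$ as $h\to\infty$,
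\[
h^{(d-1)/2}U(h,y)=A_1e^{-A_2|y|^2/h}+o(1).
\]

Take two arcs without mutual avoidance, and divide them into blocks at their common cuts. The common points of two independent aperiodic renewal sequences with exponential tails form another such sequence. A block of height $h$ holds at most $h$ pieces of each arc. Hence (i) and (ii) hold for blocks too.

The transverse separation $\Delta_n$ after $n$ blocks is then a symmetric aperiodic random walk on $\mathbb Z^{d-1}$, with isotropic covariance and exponential tails. The same is true when the blocks are read backwards from $\vec r$.

{\it Upper bound.} Let $\Gamma_n(y)$ be the mean number of visits of this walk to the origin in $n$ steps, starting from $y$. The local limit theorem gives $\Gamma_n(0)\asymp1/q(n)$. The Fourier representation gives
\[
\Gamma_n(0)-\Gamma_n(y)\le C\int\frac{1-\cos(k\cdot y)}{k^2}\le C|y|.
\]
The probability of avoiding the origin for $n$ steps is at most $1-\Gamma_n(y)/\Gamma_n(0)\le C|y|q(n)$.

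Choose $n$ to be a small fixed fraction of $r$. Apart from an exponentially small weight, the end portions and the first and last $n$ blocks leave a middle part of height at least $r/2$. Mutual avoidance requires $\Delta\ne0$ in both groups of $n$ blocks. After summation over the end portions, this costs a factor $Cq(r)^2$. The middle part has prescribed end points, so by (iii) its weight is at most $Cr^{1-d}$. This is the upper bound in Eq.~(\ref{ring}).

{\it Lower bound.} Begin with a fixed end portion in which the arcs avoid each other and reach a separation larger than a large constant $R_0$. Add blocks one at a time. Declare failure if a block has total length $\ell\ge|\Delta|/2$, with $\Delta$ taken at its start, or if $|\Delta|$ falls to $R_0$ or below. Otherwise declare success when $|\Delta|\ge\rho$. The arcs cannot meet before failure. Let $\tau$ be the number of blocks used and $p$ the probability of success.

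Define
\[
\psi(y)=\begin{cases}|y|+|y|^{-1/2},&d=2,\\ \ln|y|+|y|^{-1/2},&d=3,\\ -|y|^{-1/2},&d\ge4.\end{cases}
\]
At large $|y|$ this function increases with $|y|$. Its transverse Laplacian is a positive multiple of $|y|^{-5/2}$, and its third derivatives are $O(|y|^{-3})$. Long blocks are exponentially rare. By Taylor's formula, $\psi(\Delta_n)-\psi(R_0)$, set to zero upon failure, is therefore a submartingale for large $R_0$. At success $|\Delta|\le2\rho$, so optional stopping gives $p\ge q(\rho^2)/C$.

Let $\sigma^2$ be the mean square step of $\Delta$. Wald's identity gives $\sigma^2\langle\tau\rangle\le\langle|\Delta_\tau|^2\rangle$. Considering the three ways of stopping,
\[
\sigma^2\langle\tau\rangle\le4\rho^2p+R_0^2+9\langle\tau\rangle\langle\ell^2{\bf 1}_{\ell\ge R_0/2}\rangle.
\]
For large $R_0$ this implies $\langle\tau\rangle\le C\rho^2p$. By Wald's identities, the mean total length and the mean square transverse displacement of each arc obey the same bound. Markov's inequality then shows that, with probability at least $p/2$, success occurs with length at most $C_1\rho^2$ and displacements at most $C_1\rho$.

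Call such a portion a cap, and choose $C_1\rho^2=r/10$. By lattice symmetry we may require that the first transverse component of the final separation be at least $\rho/\sqrt d$. This costs only a constant factor.

Place one cap at $0$ and one at $\vec r$. Together they have weight at least $q(r)^2/C$. Join them by two sequences of pieces, which by (iii) have weight at least $r^{1-d}/C$. The caps are defined by a stopping rule, so no loop is counted twice.

By (iii) and Donsker's theorem, the deviations of the two middle arcs from their chords, in units of $\sqrt r$, converge to independent Brownian bridges. With probability bounded below, each arc therefore stays within $\rho/(4\sqrt d)$ of its chord. The middle arcs are then at distance at least $\sqrt r/C$ from each other, and the loop is self-avoiding. This proves Eq.~(\ref{ring}).

\section{The forks of a stretched loop}

Here $d\ge3$. We first prove Eq.~(\ref{forks}). Let $\vec s$ be the mean displacement of a piece divided by its mean length. For a path $\omega$ define
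\[
X=\max_t|\omega(t)-\omega(0)-t\vec s\,|.
\]
This quantity is subadditive under concatenation. The midpoint of an arc lies within $3X/2$ of $\vec r/2$. It is therefore enough to show that inserting $X$ into the upper bound of Appendix C costs a factor $C\sqrt r$. The terms discarded there remain exponentially small, and the end portions contribute a bounded factor.

For $j$ unconstrained pieces or blocks, Doob's inequality gives $\langle X\rangle\le C\sqrt j$. Divide the first $n$ blocks into dyadic groups. For the group which follows block $2^i$, keep the avoidance condition only up to that block. The factor $q(n)$ is then replaced by
\[
C\sum_{2\le2^i\le n}2^{i/2}q(2^i)\le C\sqrt n\,q(n).
\]
The last $n$ blocks are treated in the same way.

Cover a middle arc by two portions, each running from one end to the first cut beyond half its height. Each portion has at most $r$ pieces. Apart from exponentially rare overshoots, its complement has weight at most $Cr^{-(d-1)/2}$. Each portion thus costs a factor $C\sqrt r$. Dividing by the lower bound on $G_2$ gives Eq.~(\ref{forks}).

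We now prove Eq.~(\ref{thin}), starting from the loops constructed in Appendix C with the caps held fixed. With probability tending to one, no middle piece is longer than $C\ln r$, and contour length is proportional to height up to $o(r)$. Each fork then lies in the middle part, at distance at least $r/4$ from the caps.

Let a middle arc have pieces of lengths $\ell_1,\dots,\ell_k$, indexed cyclically, and put $\beta=(a-1)/2$. Call piece $j$ regular if $\ell_{j+i}\le L_0(1+|i|)^\beta$ for all $i$.

The $k$ cyclic rotations of the pieces have the same weight, length and end points. Piece $j$ starts at a different contour position in each rotation, so it contains the fork in at most $\ell_j$ of them. By exchangeability and the Cauchy-Schwarz inequality, the probability that the fork lies in an irregular piece is at most
\[
\langle\ell_1^2\rangle^{1/2}\sum_i{\rm Prob}[\ell_1>L_0(1+|i|)^\beta]^{1/2}.
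\]
By (ii) and (iii), $\ell_1$ has an exponential tail uniformly in $r$. This probability therefore tends to zero as $L_0\to\infty$. Fix $L_0$ so that, with probability bounded below, both arcs stay near their chords and both forks lie in regular pieces.

Take such a loop with extension $r-2L$, where $L>L_0+1$. In each arc insert $2L$ straight steps at the cut just below the fork. The loop remains self-avoiding for large $r$, because the middle arcs are $\sqrt r/C$ apart. The new fork lies on the inserted segment, at least $L-L_0$ from its ends. The operation is one-to-one and multiplies $z^{|{\cal L}|}$ by $z^{4L}$. The resulting loops thus carry a fraction of $G_2(r)$ which is bounded below.

In the sum (\ref{thin}), the middle part of the fork's own arc contributes at most
\[
\sum_iL_0(1+|i|)^\beta(L-L_0-1+|i|)^{-a}.
\]
Since $a-\beta>1$, this is less than $\delta/2$ for large $L$. The other middle arc contributes $O(r^{(1-a)/2}\ln r)$, and the caps contribute $O(r^{1-a})$. Both tend to zero as $r\to\infty$, which proves Eq.~(\ref{thin}).

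\begin{thebibliography}{99}

\bibitem{wartell} R. M. Wartell and A. S. Benight, Phys. Rep. {\bf 126}, 67 (1985).

\bibitem{altan} G. Altan-Bonnet, A. Libchaber, and O. Krichevsky, Phys. Rev. Lett. {\bf 90}, 138101 (2003).

\bibitem{ps} D. Poland and H. A. Scheraga, J. Chem. Phys. {\bf 45}, 1456, 1464 (1966); M. E. Fisher, {\it ibid.} {\bf 45}, 1469 (1966).

\bibitem{kmp} Y. Kafri, D. Mukamel, and L. Peliti, Phys. Rev. Lett. {\bf 85}, 4988 (2000).

\bibitem{dup} B. Duplantier, J. Stat. Phys. {\bf 54}, 581 (1989).

\bibitem{ccg} M. S. Causo, B. Coluzzi, and P. Grassberger, Phys. Rev. E {\bf 62}, 3958 (2000).

\bibitem{cos} E. Carlon, E. Orlandini, and A. L. Stella, Phys. Rev. Lett. {\bf 88}, 198101 (2002).

\bibitem{rg} C. Richard and A. J. Guttmann, J. Stat. Phys. {\bf 115}, 925 (2004).

\bibitem{dengler} R. Dengler, arXiv:2603.29637.

\bibitem{hofstad} R. van der Hofstad and G. Slade, Adv. Appl. Math. {\bf 30}, 471 (2003).

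\bibitem{baiesi} M. Baiesi, E. Carlon, Y. Kafri, D. Mukamel, E. Orlandini, and A. L. Stella, Phys. Rev. E {\bf 67}, 021911 (2003); arXiv:cond-mat/0211236.

\bibitem{hanke} A. Hanke, M. G. Ochoa, and R. Metzler, Phys. Rev. Lett. {\bf 100}, 018106 (2008).

\bibitem{fisher} M. E. Fisher, J. Chem. Phys. {\bf 44}, 616 (1966).

\bibitem{ms} N. Madras and G. Slade, {\it The Self-Avoiding Walk} (Birkh\"auser, Boston, 1993), Chaps. 3 and 4; J. T. Chayes and L. Chayes, Commun. Math. Phys. {\bf 105}, 221 (1986).

\bibitem{hs} T. Hara and G. Slade, Commun. Math. Phys. {\bf 147}, 101 (1992).

\bibitem{bf} J. Bricmont and J. Fr\"ohlich, Nucl. Phys. B {\bf 251}, 517 (1985); Commun. Math. Phys. {\bf 98}, 553 (1985).

\bibitem{ov} S. Ott and Y. Velenik, Probab. Theory Relat. Fields {\bf 175}, 309 (2019).

\bibitem{rudnick} J. Rudnick and T. Kuriabova, arXiv:0709.3846.

\bibitem{descl} J. des Cloizeaux, Phys. Rev. A {\bf 10}, 1665 (1974).

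\bibitem{ccp} S. Caracciolo, M. S. Causo, and A. Pelissetto, arXiv:hep-lat/9706005.

\bibitem{clisby} N. Clisby, J. Phys. A {\bf 50}, 264003 (2017); N. Clisby and B. D\"unweg, Phys. Rev. E {\bf 94}, 052102 (2016).

\bibitem{cardy} J. L. Cardy, Nucl. Phys. B {\bf 240}, 514 (1984).

\bibitem{stars} S. Campbell and E. J. Janse van Rensburg, arXiv:2109.08556.

\bibitem{slade} G. Slade, Commun. Math. Phys. {\bf 110}, 661 (1987); {\it The Lace Expansion and its Applications} (Springer, Berlin, 2006).

\bibitem{bs} D. Brydges and T. Spencer, Commun. Math. Phys. {\bf 97}, 125 (1985).

\bibitem{trees} T. Hara and G. Slade, J. Stat. Phys. {\bf 59}, 1469 (1990).

\bibitem{hara} T. Hara, Ann. Probab. {\bf 36}, 530 (2008).

\bibitem{iv} D. Ioffe and Y. Velenik, arXiv:0710.3095, Sec. 3.

\end{thebibliography}

\end{document}
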